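\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bp}{{\bar p}}
\newcommand{\bq}{{\bar q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\pot}{{\mathsf{pot}}}

\title{The range of validity of convex homogenization\\ and its failure in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

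\begin{abstract}
Periodic and stochastic homogenization of convex integral functionals is described by a cell formula. For scalar unknowns the formula holds under very weak growth conditions. For vector-valued unknowns the known results require either a special structure of the integrand or a bound on the gap between its lower and upper growth. In this paper we determine the admissible gap exactly for weighted power growth: all integrands of a given class homogenize if and only if an associated Sobolev embedding holds in dimension $d-1$. When the embedding fails, we construct a stationary ergodic integrand whose functionals have no $\Gamma$-limit, and a periodic integrand for which the cell formula is wrong. Both are isotropic. In particular, there is a three-dimensional, isotropic, linearly elastic random medium, with a locally bounded modulus $\mu\geq1$ of finite expectation, in which the displacement under a fixed smooth load converges neither almost surely nor in the mean.

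\medskip\noindent
{\bf Keywords:} stochastic homogenization, convex integral functionals, linear elasticity, degenerate growth, $\Gamma$-convergence
\end{abstract}

\tableofcontents

\section{Introduction}

A basic principle in the mechanics of composites says that a statistically homogeneous material behaves on large scales like a homogeneous one. For convex energies
\[
\cE_\eps(u)=\int_Q V(\tau_{x/\eps}\omega,\nabla u)\,dx
\]
with two-sided $p$-growth this is a theorem, due to Marcellini \cite{Ma} for periodic media and to Dal Maso and Modica \cite{DM} for random media. Heida, Neukamm and Varga \cite{HNV} gave a short proof by stochastic unfolding for energies of the symmetric gradient, which is the setting of geometrically linear elasticity. Their effective energy density is given by a cell formula on the probability space. This formula still makes sense if the stiffness of the material is merely integrable, or if the phases have different growth exponents. We ask how far the theorem extends in these directions.

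\medskip
If the unknown can be truncated, it extends very far. This covers scalar problems \cite{JKO,DG}, vectorial energies comparable to a weight times $|\nabla u|^p$ \cite{RR,DZ}, and integrands with related monotonicity properties \cite{RS,APS}. For instance, a scalar conductivity $\mu$ homogenizes as soon as $\mu$ and $\mu^{-1}$ have finite expectation.

\medskip
Truncation does not preserve rigid motions, so it is not available in elasticity, nor for general vectorial integrands. Sobolev embeddings are used in its place. M\"uller \cite{Mu} and Duerinckx and Gloria \cite{DG} treat convex integrands that are $p$-coercive with $p>d$, and Ruf and Sch\"affner \cite{RS} reach $p>d-1$. Dimension-dependent moment conditions appear in \cite{NSS,BFO}. The gain from $d$ to $d-1$ comes from placing cut-off functions on well-chosen spheres, see Briane and Casado-D\'iaz \cite{BC} and Bella and Sch\"affner \cite{BS}. The resulting threshold is essentially sharp for pointwise bounds on scalar correctors \cite{BCKW}, but scalar homogenization continues to hold beyond it. Stiff fibers are also known to produce non-local limits in elasticity \cite{BG,CS}, but in those examples the contrast depends on $\eps$. To our knowledge it was not known whether a single stationary, or periodic, convex integrand that is $p$-coercive and has finite expectation can fail to homogenize.

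\medskip
We show that it can, and that the threshold involving $d-1$ is exact (Theorems~\ref{T:range} and~\ref{T:fail}). The main special cases are as follows.
\begin{itemize}
\item Linear elasticity in $\R^3$ need not homogenize for an isotropic modulus with $\mu\ge1$ and $\ex\mu<\infty$. It does homogenize if $\mu\geq 1$ and $\ex{\mu^{\alpha}}<\infty$ for some $\alpha>1$.
\item For convex integrands with $|F|^p\le V\le C(1+|F|^q)$, periodic or random, the cell formula is always valid if and only if $\frac1p-\frac1q\le\frac1{d-1}$.
\item The condition $p>d-1$ in \cite{RS} cannot be weakened, not even to $p=d-1$.
\end{itemize}
The positive half of these statements follows the method of \cite{BC,BS,RS}. The new part is the negative half.

\medskip
Informally, our media contain a machine made of thin inextensible rods. Where two rods cross, a small block of cross-ply fibers acts as a gear and converts the extension of one rod into a contraction of the other. The rods form a tree, which collects the macroscopic strain of larger and larger regions. Higher rods carry smaller forces and larger displacements. Their total cost is finite when the Sobolev embedding on the cross-section fails. At a sparse sequence of scales, additional rods tie two neighboring subtrees together. A sample whose size is one of these scales feels a non-local constraint, and a sample of intermediate size does not.

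\medskip
Several ingredients are borrowed. Playing a divergence-free field against a gradient that is pointwise orthogonal to it is the device behind Zhikov's examples of the Lavrentiev phenomenon \cite{Zh}. Stiff microstructures that act as linkages appear in \cite{MC,CS}. Disjoint periodic tubes are the Mikado construction of \cite{DS}, and their concentration leads to the same exponent $\frac1{d-1}$ for the transport equation \cite{MS}. A hierarchical random medium was used in \cite{BBT} to disprove a quenched invariance principle.

\medskip
\textbf{Structure of the paper.} Section~\ref{S:2} contains the setting, the main results and the proof of the positive part. In Section~\ref{S:3} we construct the media, and in Section~\ref{S:4} we show that they do not homogenize. A lemma on fiber composites is proved in the appendix.

\section{Convex homogenization under weak growth conditions}\label{S:2}

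\subsection{Setting}

Let $d\ge2$ and $Q=(-1,1)^d$. As in \cite{HNV}, $(\Omega,\mathcal F,\PP)$ is a countably generated probability space with a measurable, measure preserving and ergodic action $(\tau_x)_{x\in\R^d}$, and $\ex\cdot$ is the expectation. We speak of the \emph{periodic case} if $\Omega$ is a torus on which $\R^d$ acts by translation. For a random variable $a$ we write $a_\eps(x)=a(\tau_{x/\eps}\omega)$. By Birkhoff's theorem, if $a\in L^r(\Omega)$ with $1\le r<\infty$, then almost surely $a_\eps\rightharpoonup\ex a$ in $L^r(Q)$. We write $F^s$ for the symmetric part of a matrix, $\nabla^su=(\nabla u)^s$, and $r'$ for the dual exponent of $r$.

We fix $1<p\le q<\infty$, $\alpha\in[1,\infty]$ and $\beta\in(\frac1{p-1},\infty]$, and define
\[
\frac1\bp=\frac1p\Big(1+\frac1\beta\Big),\qquad \frac1\bq=\frac1q\Big(1-\frac1\alpha\Big).
\]
Thus $1<\bp\le p\le q\le\bq\le\infty$. We consider $V:\Omega\times\R^{d\times d}\to[0,\infty)$ with the following properties.
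\begin{itemize}
\item[(A1)] $V(\cdot,F)$ is measurable for every $F$.
\item[(A2)] $V(\omega,\cdot)$ is convex for a.e.\ $\omega$.
\item[(A3)] There are positive random variables with $\lambda^{-1}\in L^\beta(\Omega)$ and $\Lambda\in L^\alpha(\Omega)$ such that
\[
\lambda(\omega)|F^s|^p\le V(\omega,F)\le\Lambda(\omega)(1+|F|^q).
\]
\end{itemize}
Let $L^\bp_\pot(\Omega)^d$ be the space of matrix-valued potential fields with mean zero, see \cite[Section 2.3]{HNV}. The realizations of its elements are gradients, and those of its annihilator in $L^{\bp'}(\Omega)^{d\times d}$ are divergence-free \cite{JKO}. We use the stochastic Korn inequality $\ex{|\chi|^\bp}\le C\ex{|\chi^s|^\bp}$ for $\chi\in L^\bp_\pot(\Omega)^d$, see \cite[Appendix A]{HNV}. The cell formula is
\begin{equation}\label{cell}
V_{\hom}(F)=\inf\big\{\ex{V(\cdot,F+\chi)}:\chi\in L^\bp_\pot(\Omega)^d\big\}.
\end{equation}
For $u\in W^{1,\bp}(Q)^d$ we set
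\[
\cE_\eps(u)=\int_QV(\tau_{x/\eps}\omega,\nabla u)\,dx,\qquad \cE_{\hom}(u)=\int_QV_{\hom}(\nabla u)\,dx.
\]
Their restrictions to $W^{1,\bp}_0(Q)^d$ are denoted by $\cE^0_\eps$ and $\cE^0_{\hom}$. All four functionals are extended by $+\infty$ to $L^1(Q)^d$. H\"older's inequality gives
\begin{equation}\label{coerc}
\|\nabla^su\|^p_{L^\bp(Q)}\le\|\lambda_\eps^{-1}\|_{L^\beta(Q)}\,\cE_\eps(u).
\end{equation}
By Korn's inequality, sequences of bounded energy are therefore almost surely bounded in $W^{1,\bp}$ up to rigid motions.

\begin{defn}
We say that $V$ \emph{homogenizes} if, almost surely, $\cE_\eps$ $\Gamma$-converges to $\cE_{\hom}$ and $\cE_\eps^0$ $\Gamma$-converges to $\cE^0_{\hom}$ in $L^1(Q)^d$ as $\eps\to0$.
\end{defn}

\subsection{Main results}

The embedding $W^{1,\bp}(\mathbb S^{d-1})\subset L^\bq(\mathbb S^{d-1})$ holds if and only if
\begin{equation}\label{S}
\frac1\bp-\frac1\bq\le\frac1{d-1}\qquad\text{and}\qquad(\bp,\bq)\ne(d-1,\infty).\tag{S}
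\end{equation}

\begin{thm}[Range of validity]\label{T:range}
The following are equivalent.
\begin{enumerate}[(i)]
\item Condition \eqref{S} holds.
\item Every stationary ergodic integrand with (A1)--(A3) homogenizes.
\item Every periodic integrand with (A1)--(A3) homogenizes.
\end{enumerate}
\end{thm}
\noindent\textit{(For the proof see Sections~\ref{S:2p} and~\ref{S:4}.)}

\medskip
The next theorem describes the failure. For a load $f\in C_c(Q)^{d\times d}$ put
\[
m_\eps=\inf_{u\in W^{1,\bp}}\Big(\cE_\eps(u)-\int_Qf:\nabla u\Big).
\]
We define $m^0_\eps$ and $m^0_{\hom}$ in the same way from $\cE^0_\eps$ and $\cE^0_{\hom}$. Note that $m_\eps\le m_\eps^0$.

\begin{thm}[Failure of homogenization]\label{T:fail}
Suppose that \eqref{S} fails. There exist a load $f$, numbers $J\in\R$ and $c_0>0$, and two integrands of the form
\begin{equation}\label{form}
V(\omega,F)=\lambda(\omega)|F^s|^p+\kappa(\omega)|F^s|^q,
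\end{equation}
with $0<\lambda\le1$, $\lambda^{-1}\in L^\beta(\Omega)$ and $0\le\kappa\in L^\alpha(\Omega)$, that have the following properties.
\begin{itemize}
\item[(R)] The first is stationary and ergodic, and the realizations of $\lambda^{-1}$ and $\kappa$ are locally bounded. There are deterministic sequences $\eps_k,\eps_k'\to0$ such that almost surely
\begin{equation}\label{gapR}
\limsup_{k\to\infty}m^0_{\eps_k}\le J+c_0,\qquad\liminf_{k\to\infty}m_{\eps'_k}\ge J+2c_0.
\end{equation}
In particular, almost surely neither $\cE_\eps$ nor $\cE^0_\eps$ has a $\Gamma$-limit.
\item[(P)] The second is periodic, and
\begin{equation}\label{gapP}
m^0_{\hom}\le J+c_0,\qquad\liminf_{\eps\to0}m_\eps\ge J+2c_0.
\end{equation}
No subsequence of $\cE_\eps$ $\Gamma$-converges to a functional of the form $\int_QW(\nabla u)$.
\end{itemize}
If $\beta=\infty$, then $\lambda\equiv1$. The same statements hold with $\lambda|F|^p$ in place of $\lambda|F^s|^p$ in \eqref{form}.
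\end{thm}
\noindent\textit{(For the proof see Section~\ref{S:4}.)}

\begin{corollary}[Linear elasticity]\label{C:el}
Let $d\ge3$, $p=q=2$, $\alpha\ge1$ and $\beta>1$. If
\begin{equation}\label{mom}
\frac1\alpha+\frac1\beta\le\frac2{d-1}\qquad\text{and}\qquad\alpha>1,
\end{equation}
then every quadratic elastic energy with (A1)--(A3) homogenizes. If \eqref{mom} fails, there are a body force $f_0\in C_c^\infty(Q)^d$ and a stationary ergodic scalar modulus $\mu$ with the following properties. We have $\mu\in L^\alpha(\Omega)$ and $\mu^{-1}\in L^\beta(\Omega)$, the realizations of $\mu$ and $\mu^{-1}$ are locally bounded, and for the solutions of
\[
-\nabla\cdot(\mu_\eps\nabla^su_\eps)=f_0,\qquad u_\eps\in H^1_0(Q)^d,
\]
the quantity $\int_Qf_0\cdot u_\eps$ almost surely has no limit as $\eps\to0$. Its expectation has no limit either.
\end{corollary}
\noindent\textit{(For the proof see Section~\ref{S:4}.)}

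\begin{remark}
The choice $\alpha=\beta=\infty$ gives the statement on $(p,q)$-growth in the introduction. The choice $\alpha=1$, $\beta=\infty$, $p=q\le d-1$ gives counterexamples with $V\ge|F|^p$ and $\ex{V(\cdot,F)}<\infty$ for all $F$. For $p>d-1$ such integrands homogenize by \cite{RS}.
\end{remark}

\begin{remark}[Scope]
The medium in (R) is limit-periodic and hence not mixing. In the quadratic case the medium in (P) has local singularities. We do not decide whether a locally uniformly elliptic, linearly elastic medium with good mixing properties can fail to homogenize. We also do not treat $\bp=1$, where Korn's inequality fails.
\end{remark}

\subsection{Proof of the positive part}\label{S:2p}

\begin{proof}[Proof of Theorem~\ref{T:range}, (i)$\Rightarrow$(ii)]
Birkhoff's theorem is applied below to countably many random variables. We fix $\omega$ outside the exceptional null set.

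\smallskip
\textit{Step 1. Duality.}
For $G\in L^\bp(\Omega)^{d\times d}$ let $\Phi(G)=\inf_\chi\ex{V(G+\chi)}$, where $\chi\in L^\bp_\pot(\Omega)^d$. By H\"older's and the stochastic Korn inequality, bounds on $G$ and on the energy imply a bound on $\chi$. The energy is weakly lower semicontinuous. Hence the infimum is attained, and $\Phi$ is convex, proper and lower semicontinuous.

The conjugate of $G\mapsto\ex{V(G)}$ is $\sigma\mapsto\ex{V^*(\sigma)}$, see \cite{Ro}. Therefore $\Phi^*(\sigma)=\ex{V^*(\sigma)}$ if $\sigma$ annihilates $L^\bp_\pot(\Omega)^d$, and $\Phi^*(\sigma)=\infty$ otherwise. Since $\Phi=\Phi^{**}$, there are countably many divergence-free $\sigma_j\in L^{\bp'}(\Omega)^{d\times d}$ with $V^*(\sigma_j)\in L^1(\Omega)$ such that
\[
V_{\hom}(F)=\sup_j\big(\ex{\sigma_j}:F-\ex{V^*(\sigma_j)}\big)\qquad\text{for all }F.
\]

\textit{Step 2. Lower bound.}
Let $u_\eps\to u$ in $L^1$ with bounded energy. Then $u_\eps\to u$ weakly in $W^{1,\bp}$ and strongly in $L^\bp$. Take $\eta_1,\dots,\eta_N\in C_c^\infty(Q;[0,1])$ with disjoint supports. Fenchel's inequality and an integration by parts give
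\[
\cE_\eps(u_\eps)\ge\sum_j\int\eta_j\big(\sigma_{j,\eps}:\nabla u_\eps-V^*(\sigma_j)_\eps\big)\longrightarrow\sum_j\int\eta_j\big(\ex{\sigma_j}:\nabla u-\ex{V^*(\sigma_j)}\big).
\]
The supremum of the right-hand side over $N$ and the $\eta_j$ is $\cE_{\hom}(u)$.

\smallskip
\textit{Step 3. Good spheres.}
For rational $F$ let $\chi$ be a minimizer in \eqref{cell}, and write $\chi_\eps=\nabla\phi_\eps$ with $\int_Q\phi_\eps=0$. Then $\phi_\eps\to0$ in $L^\bp(Q)$. Let $B'\Subset B\Subset Q$ be concentric balls of radii $\rho_1<\rho_2$. We claim that there are Lipschitz functions $\one_{B'}\le\eta_\eps\le\one_B$ with
\begin{equation}\label{cut}
\int\Lambda_\eps|\phi_\eps|^q|\nabla\eta_\eps|^q\to0.
\end{equation}
On a concentric sphere $S_\rho$ with $\rho\in(\rho_1,\rho_2)$, and for small $t>0$, we have the standard bound
\[
|\phi(x)|\le Ct^{1-d}\|\phi\|_{L^1(S_\rho)}+C\int_{S_\rho\cap B_t(x)}\frac{|\nabla\phi(y)|}{|x-y|^{d-2}}\,dy.
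\]
By \eqref{S} the Riesz potential maps $L^\bp(S_\rho)$ to $L^\bq(S_\rho)$. So for every $M\in\mathbb N$,
\[
\|\phi\|_{L^\bq(S_\rho)}\le C\big(t^{1-d}\|\phi\|_{L^1(S_\rho)}+Mt+\|(|\nabla\phi|-M)_+\|_{L^\bp(S_\rho)}\big).
\]
We apply this to $\phi_\eps$, integrate in $\rho$, and let first $\eps\to0$, then $t\to0$, then $M\to\infty$. This yields $\int_{\rho_1}^{\rho_2}\|\phi_\eps\|_{L^\bq(S_\rho)}d\rho\to0$. Moreover, $\int_{\rho_1}^{\rho_2}\|\Lambda_\eps\|_{L^\alpha(S_\rho)}d\rho$ stays bounded. Hence there are sets $I_\eps\subset(\rho_1,\rho_2)$ of measure at least $\frac12(\rho_2-\rho_1)$ on which
\[
\int_{S_\rho}\Lambda_\eps|\phi_\eps|^q\le\|\Lambda_\eps\|_{L^\alpha(S_\rho)}\|\phi_\eps\|^q_{L^\bq(S_\rho)}\to0\quad\text{uniformly}.
\]
The radial function with slope $-\one_{I_\eps}/|I_\eps|$ satisfies \eqref{cut}.

\smallskip
\textit{Step 4. Upper bound.}
Let $u\in C^\infty(\overline Q)^d$ and $t\in(0,1)$. Choose finitely many disjoint balls $B_j\Subset Q$, concentric balls $B_j'\Subset B_j$ and rational $F_j$ such that $|\nabla u-F_j|\le1-t$ on $B_j$ and $|Q\setminus\bigcup B_j'|\le1-t$. With the functions of Step 3, put $u_\eps=t(u+\sum_j\eta^j_\eps\phi^j_\eps)$. On $B_j$, convexity gives
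\[
V(\nabla u_\eps)\le V(F_j+\nabla\phi_\eps^j)+(1-\eta_\eps^j)V(F_j)+(1-t)V\Big(\tfrac t{1-t}\big(\nabla u-F_j+\phi^j_\eps\otimes\nabla\eta^j_\eps\big)\Big).
\]
By (A3) and \eqref{cut},
\[
\limsup_{\eps\to0}\cE_\eps(u_\eps)\le\sum_j|B_j|V_{\hom}(F_j)+C_u(1-t).
\]
Since $u_\eps\to tu$ and the upper $\Gamma$-limit is lower semicontinuous, letting $t\to1$ proves the upper bound for $u$. If $u$ has compact support, so has $u_\eps$.

A general $u$ is approximated by mollifications of $t^{-1}u(t\,\cdot)$, or of $tu(\cdot/t)$ in the Dirichlet case, with $t\uparrow1$. By Jensen's inequality the upper limit of their homogenized energies is at most $\cE_{\hom}(u)$.
\end{proof}

\section{A hierarchical medium and its properties}\label{S:3}

From now on \eqref{S} fails. Then $d\ge3$, and one of the following holds:
\[
\text{(F1)}\quad\frac1\bp-\frac1\bq>\frac1{d-1},\qquad\qquad\text{(F2)}\quad\bp=d-1,\quad\bq=\infty.
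\]

\subsection{Cells, rods and gears}

The construction depends on an exponent $A\ge1$ and on an integer $k_0$, which is always taken large in terms of $A$. For $k\ge0$ we write $n=k+k_0$ and $h_k=\exp(-n^A)$. We treat the two cases of Theorem~\ref{T:fail} together. They differ in the periods $L_k$, the clearances $\delta_k$ and the sets $X_k\subset\R$:
\begin{align*}
&\text{(R)}&&L_0=16,\quad L_{k+1}=2n^4L_k,&&\delta_k=1,&&X_k=\tfrac12L_k+L_k\Z,\\
&\text{(P)}&&L_k=16,&&\delta_k=n^{-2},&&X_k=8+8\textstyle\sum_{j<k}\delta_j+16\Z.
\end{align*}
The points of $X_k$ are said to have \emph{class} $k$. The sets $X_k$ are pairwise disjoint. They lie in $8\Z$ in case (R), and in $[8,9]+16\Z$ in case (P). Moreover,
\begin{equation}\label{sep}
|x-x'|\ge8\max\{\delta_j,\delta_k\}\qquad\text{for distinct }x\in X_j,\ x'\in X_k.
\end{equation}

\textit{Cells.} For $0\le i\le d$, the \emph{cells of level} $kd+i$ are the open boxes of the grid $(L_{k+1}\Z)^i\times(L_k\Z)^{d-i}$. Cells of different levels are regarded as different, even if they coincide as sets. Such a cell $Z$ contains exactly one point $z$ of $X_{k+1}^i\times X_k^{d-i}$, called its \emph{node}. Its \emph{gear} is
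\[
G_Z=z+(-h_{k+1},h_{k+1})^i\times(-h_k,h_k)^{d-i}.
\]
If $m=kd+i$ with $1\le i\le d$, we say that a cell of level $m$ has \emph{cycle} $k$ and \emph{direction} $i(m)=i$. It consists of a row of $L_{k+1}/L_k$ cells of level $m-1$ in direction $e_i$, which are its \emph{children}. Cells of level $0$ have cycle $0$ and direction $d$.

\smallskip
\textit{Ties.} The cells of level $kd$ are cubes of side $L_k$. We group them into pairs $Z^-$ and $Z^+=Z^-+L_ke_2$. The box $Z$ formed by such a pair is a \emph{tie} of cycle $k$ and direction $2$. In direction $e_2$ the ties begin at the points of $2L_k\Z$, except in case (P) for odd $k$, where they begin at $16+32\Z$.

\smallskip
\textit{Rods.} Let $Z$ be a cell or a tie, of cycle $k$ and direction $i$. The gears \emph{on} $Z$ are $G_Z$ and the gears of its children if $Z$ is a cell, and $G_{Z^\pm}$ if $Z$ is a tie. They are centered on one line parallel to $e_i$, the \emph{axis}, and they have a common cross-section $Y\subset\R^{d-1}$. In $Z$ we use coordinates $(x_i,y)$, where $x_i\in(a_-,a_+)$ and $y\in\R^{d-1}$ is measured from the axis. We define
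\[
\text{the \emph{rod} of $Z$: }\ (a_-+5,a_+-5)\times Y,\qquad\text{its \emph{coating}: }\ (a_-,a_+)\times\{|y|_\infty<\delta_{k+1}\}.
\]
At level $0$ the rod is instead $(a_-,a_+)\times Y$.

Removing the gears on $Z$ from its rod leaves finitely many \emph{bars}. Gears and bars are called \emph{blocks}. Those that lie in a rod of level $0$ are \emph{base blocks}.

\smallskip
\textit{Randomization.} Everything attached to cycle $k$ will be $2L_{k+1}\Z^d$-periodic. Let $\Omega$ be the inverse limit of the tori $\R^d/2L_k\Z^d$, with its Haar measure and the action by translations. This action is ergodic, because it is ergodic on each torus. In case (P), $\Omega=\R^d/32\Z^d$.

The realization $\omega=(\omega_k)$ is obtained by shifting the objects of cycle $k$ by $-\omega_{k+1}$. Any finitely many cycles are then shifted by a common vector, so all incidences are preserved. In this way the functions defined below become stationary random fields.

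\subsection{Stresses and displacements}

Each rod carries a force $T_Z>0$. At level $0$ it is $16^{d-1}$. For all other cells and ties of cycle $k$ it is a number $T_k$, which is chosen in Lemma~\ref{L:cost}. We put $S_Z=T_Z/|Y|$.

\smallskip
\textit{Stresses.} At level $0$, let $\sigma_Z=S_Z\,e_d\otimes e_d$ on the rod and $\sigma_Z=0$ elsewhere. The sum $\sigma^0$ of these fields is bounded, periodic and independent of $x_d$, and its mean is $e_d\otimes e_d$.

Every other rod is completed to a self-equilibrated structure. Let $\rho=S_Z\one_Y$, and let $y_0=3\delta_{k+1}(1,\dots,1)\in e_i^\perp$. Take $\eta\in C_c^\infty(a_-+2,a_+-2)$ with $\eta=1$ on $[a_-+4,a_+-4]$ and $\|\eta\|_{C^2}\le C$. Define
\begin{gather*}
\Psi=-\tfrac12\eta(x_i)\int_{-1}^1(1-|t|)\rho(y-ty_0)\,dt,\\
\sigma_Z=\partial_{y_0}^2\Psi\,e_i\otimes e_i-\partial_i\partial_{y_0}\Psi\,(e_i\otimes y_0+y_0\otimes e_i)+\partial_i^2\Psi\,y_0\otimes y_0.
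\end{gather*}
Here
\[
\partial_{y_0}^2\Psi=\eta\,\big(\rho-\tfrac12\rho(\cdot+y_0)-\tfrac12\rho(\cdot-y_0)\big).
\]
Thus $\sigma_Z$ is bounded, symmetric, divergence-free and compactly supported in $Z$. On the rod it equals $S_Ze_i\otimes e_i$. We call the rest of $\{\sigma_Z\ne0\}$ the \emph{frame} of $Z$.

\smallskip
\textit{Displacements.} Let $w:\R^d\to[-1,1]$ be constant on each cell of level $0$, and write $w(Z)=\int_Zw$. We call $w$ \emph{admissible} if $w(Z^-)=w(Z^+)$ for every tie.

Let $\zeta_k\in C_c^\infty(\{|y|_\infty<\delta_{k+1}\};[0,1])$ equal $1$ on $[-h_k,h_k]^{d-1}$. It is specified in Lemma~\ref{L:cost}. For a gear $G_{Z'}$ on $Z$, let $\theta_{Z'}(x_i)$ be the uniform probability density on its projection to the axis. We define $U_Z$ by $U_Z(a_-)=0$ and
\begin{equation}\label{U}
T_ZU_Z'=\begin{cases}
w(Z)\big(\theta_Z-\frac1{16}\big)&\text{at level }0,\\[2pt]
w(Z)\theta_Z-\sum_{\text{children }Z'}w(Z')\theta_{Z'}&\text{at positive levels},\\[2pt]
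w(Z^+)\theta_{Z^+}-w(Z^-)\theta_{Z^-}&\text{for ties}.
\end{cases}
\end{equation}
For admissible $w$ we have $U_Z(a_+)=0$. So $v_Z=U_Z(x_i)\zeta_k(y)e_i$, extended by zero outside $Z$, is Lipschitz. We set
\[
v^w=\sum_Zv_Z,
\]
where the sum runs over all cells and ties.

\begin{lemma}[Incidence]\label{L:inc}
\begin{enumerate}[(i)]
\item If the coatings of two different cells or ties meet, then their directions differ and their rods intersect exactly in a common gear. In particular, the blocks are pairwise disjoint.
\item The frames are disjoint from the blocks, and $v^w$ and $\nabla v^w$ vanish on them.
\end{enumerate}
\end{lemma}
\noindent\textit{(For the proof see Section~\ref{S:3p}.)}

\medskip
Let $\bar U_Z\ge|U_Z'|$ be the function obtained from the formula \eqref{U} for $U_Z'$ by taking $w\equiv1$ and making all signs positive. Then, for every admissible $w$,
\[
|\nabla v_Z|\le g_Z:=\big(\|\bar U_Z\|_{L^1}|\nabla\zeta_k|+\bar U_Z\,\zeta_k\big)\one_Z.
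\]
Let $N$ be the union of all blocks and of the tubes $\{|y|_\infty<2h_0\}$ around the axes of level $0$. We define two stationary majorants:
\[
b=\sum_{Z\text{ not of level }0}|\sigma_Z|,\qquad\bar g=\one_N+\sum_Zg_Z.
\]
The next lemma is the only place where the failure of \eqref{S} is used, apart from $d\ge3$.

\begin{lemma}[Cost]\label{L:cost}
There is an exponent $A$, and for each large $k_0$ a choice of $\zeta_k$ and $T_k$, such that
\[
\|b\|_{L^{\bq'}(\Omega)}+\|\bar g\|_{L^\bp(\Omega)}+\PP(b>0)\to0\qquad\text{as }k_0\to\infty.
\]
\end{lemma}
\noindent\textit{(For the proof see Section~\ref{S:3p}.)}

\subsection{The stiff phase}

The material in a block must resist extension in a few directions and be soft otherwise. We achieve this with fine isotropic fibers. Let
\[
\cT=\{e_i\}\cup\{e_i\pm e_j:i<j\}.
\]

\begin{lemma}[Fibers]\label{L:fib}
Let $B\subset\R^d$ be an open box, $D$ a positive diagonal matrix, $\cT_B\subset\cT$, and $M,\gamma>0$. There are a set $\Sigma_B\subset B$ and a bounded function $r_B\ge0$ with $\int_Br_B^q\le\gamma|B|$ such that the following holds with $C=C(d)$.
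\begin{enumerate}[(i)]
\item Let $S=\sum_{t\in\cT_B}s_t\,Dt\otimes Dt$ with $s_t\in\R$. Then there is a symmetric field $\tilde S$ with
\[
|\tilde S|\le C|D|^2\max_t|s_t|\,\one_{\Sigma_B},\qquad\int_B(\tilde S-S):\nabla u=0\quad\text{for all }u\in W^{1,1}(B)^d.
\]
\item Let $v\in C^2(\overline B)^d$ satisfy $\|\nabla v\|_{C^1}\le M$ and $Dt\cdot(\nabla v)Dt=0$ for all $t\in\cT_B$. Then there is $\chi\in C^1_c(B)^d$, which depends only on $\nabla^sv$ and vanishes wherever $\nabla^sv$ does, such that
\[
|\nabla\chi|\le C|D^{-1}|^2|D(\nabla^sv)D|+1\ \text{ in }B,\qquad|\nabla^s(v+\chi)|\le r_B\ \text{ on }\Sigma_B.
\]
\end{enumerate}
\end{lemma}
\noindent\textit{(For the proof see Appendix~\ref{App}.)}

\medskip
The following proposition collects what we need from the construction.

\begin{prop}\label{P:key}
Let $\vartheta>0$. In both cases (R) and (P), and for $k_0$ large, there are a constant $K'$ and non-negative stationary fields $\kappa\in L^\alpha(\Omega)$, $g$ and $\varrho$ with $\ex{g^\bp}+\ex\varrho\le\vartheta$ such that almost surely the following holds.
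\begin{enumerate}[(i)]
\item (Soft modes). Let $\varphi\in C^1(\R^d)$ with $|\nabla\varphi|\le1$, and let $w$ be admissible. There is $u\in W^{1,\bp}_{\rm loc}(\R^d)^d$ with
\[
|\nabla u-e_d\otimes\nabla\varphi|\le g,\qquad\kappa|\nabla^su|^q\le\varrho+K'\|\partial_d\varphi-w\|_\infty^q.
\]
It vanishes outside the union of $\operatorname{supp}v^w$ and the unit neighborhood of $\operatorname{supp}\varphi$. In case (P), if $\varphi$ is linear and $w$ is constant, then $u-\varphi e_d$ is $32\Z^d$-periodic.
\item (Rigidity). Let $Z$ be a box formed by two cubes $Z^-$ and $Z^+$, adjacent in direction $e_2$. In case (R) assume that $Z$ is a tie. In case (P) assume only that $Z^\pm$ are composed of cells of level $0$. Then for all $u\in W^{1,1}(Z)^d$,
\[
\Big|\int_Z(\one_{Z^-}-\one_{Z^+})\,\sigma^0:\nabla u\Big|\le\Big(\int_Z\varrho\Big)^{1/q'}\Big(\int_Z\kappa|\nabla^su|^q\Big)^{1/q}.
\]
\item In case (R), the realizations of $\kappa$ and $g$ are locally bounded.
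\end{enumerate}
\end{prop}
\noindent\textit{(For the proof see Section~\ref{S:3p}.)}

\subsection{Proofs}\label{S:3p}

\begin{proof}[Proof of Lemma~\ref{L:inc}]
(i) In a coating, each transversal coordinate lies within $\delta_j$ of a point of $X_j$, where $j$ is the class of that coordinate of the axis. By \eqref{sep}, two coatings can meet only if their axes agree in every coordinate that is transversal to both.

Different cells of one level are disjoint, and so are different ties of one cycle. Ties of different cycles have different classes in the first coordinate.

Passing from the nodes of level $m-1$ to those of level $m$ raises the class of coordinate $i(m)$ by one and leaves the other classes unchanged. Let $m'\ge m+2$. Since $d\ge3$, one of the directions $i(m+1),\dots,i(m'-1)$ differs from both $i(m)$ and $i(m')$. In this coordinate the axes of levels $m$ and $m'$ have different classes.

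Now compare a tie of cycle $k$, whose transversal coordinates all have class $k$, with a cell of level $m$.
\begin{itemize}
\item Let $m\ge kd+2$. If $i(m)\ne1$, coordinate $1$ of the cell's axis has class larger than $k$. If $i(m)=1$, coordinate $d$ has.
\item Let $m<kd$. If $i(m)\ne d$, coordinate $d$ has class smaller than $k$. If $i(m)=d$, coordinate $1$ has.
\end{itemize}
There remain cells of consecutive levels, and a tie of cycle $k$ together with a cell of level $kd$ or $kd+1$. In these cases the directions differ. If the coatings meet, then the axes cross at the center of a common gear, and this gear is the intersection of the rods.

(ii) A frame has two parts. In the first, $y\in Y\pm y_0$. By \eqref{sep}, at least two coordinates then lie outside the $\delta_j$-neighborhood of $X_j$ for every $j$. So this part meets no coating.

In the second part, $x_i$ is at distance between $2$ and $5$ from $a_-$ or $a_+$, and $|y|_\infty<4\delta_{k+1}$. Since $a_\pm\in16\Z$, the first property excludes coatings of other directions. The second property excludes the coatings of other parallel rods, by \eqref{sep}. Finally, this part lies outside the rod of $Z$, and $U_Z$ vanishes near it.
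\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cost}]
In this proof $C$ depends only on $d,\bp,\bq$. Put
\[
a_k=\|\nabla\zeta_k\|_{L^\bp}+h_{k+1}^{1/\bp-1}\|\zeta_k\|_{L^\bp}.
\]
Let $Z$ have cycle $k$ and not be of level $0$. Its length is at most $n^CL_k$, and $L_k^d\le|Z|\le n^CL_k^d$. Furthermore,
\[
\|\bar U_Z\|_{L^1}\le\frac{2|Z|}{T_k},\qquad\|\bar U_Z\|_{L^\infty}\le\frac{|Z|}{T_kh_{k+1}}.
\]
On each slice $\{x_i=\text{const}\}$, the $L^{\bq'}$-norm of $\sigma_Z$ is at most $C\|\rho\|_{L^{\bq'}}=CT_k|Y|^{-1/\bq}$. The cells of one level tile $\R^d$, and so do the ties of one cycle. Hence the contributions $b_k$ and $g_k$ of all these $Z$ to $b$ and $\sum g_Z$ satisfy
\begin{align*}
\|b_k\|_{L^{\bq'}(\Omega)}&\le n^C\,L_k^{-(d-1)/\bq'}\,T_k\,h_{k+1}^{-(d-1)/\bq},\\
\|g_k\|_{L^\bp(\Omega)}&\le n^C\,L_k^{d-(d-1)/\bp}\,T_k^{-1}a_k.
\end{align*}
We choose $T_k$ so that the two right-hand sides agree. In their product $L_k$ has the exponent $1-(d-1)(\frac1\bp-\frac1\bq)\le0$. So both norms are at most
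\begin{equation}\label{bal}
n^C\big(a_kh_{k+1}^{-(d-1)/\bq}\big)^{1/2}.
\end{equation}
Note that $h_{k+1}=h_k^{1+o(1)}$ as $n\to\infty$.

In case (F1), take $A=1$ and let $\zeta_k$ be a standard cut-off at scale $h_k$. Then
\[
a_kh_{k+1}^{-(d-1)/\bq}\le h_k^{(d-1)(1/\bp-1/\bq)-1+o(1)},
\]
and the exponent is positive.

In case (F2), let $\zeta_k$ be a smooth logarithmic cut-off between the radii $dh_k$ and $h_k^{1-1/d}$, so that $|\nabla\zeta_k|\le C/(|y||\log h_k|)$. Since $\bp=d-1$,
\[
a_k\le Cn^{-A\frac{d-2}{d-1}}+h_k^{\frac1{d(d-1)}+o(1)}.
\]
Here we take $A$ large.

In both cases \eqref{bal} is at most $n^{-2}$ once $k_0$ is large, and the sum over $k$ is $O(1/k_0)$. Level $0$ contributes at most $Ca_0$ to $\|\bar g\|_{L^\bp(\Omega)}$. Finally, $\PP(b_k>0)\le Ch_k^{d-2}$, and $N$ has density at most $C\sum_kh_k^{d-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Here $C$ depends only on $d$ and $q$.

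\smallskip
\textit{Step 1. The displacement on a block.}
Let $w$ be admissible. For a base block $B$ put $v_B=v^w+wx_de_d$, and for any other block put $v_B=v^w$.

Let $B$ lie in the rod of $Z$, of direction $i$. By Lemma~\ref{L:inc}, any other $v_{\tilde Z}$ that is non-zero on $B$ belongs to a rod of some direction $j\ne i$, which crosses the rod of $Z$ in a gear. On $B$, the coordinate $x_j$ ranges over the projection of that gear, where $U_{\tilde Z}$ is affine. Hence $v_B$ is smooth on $\overline B$, and $\|\nabla v_B\|_{C^1}\le M_B$ with $M_B$ independent of $w$.

If $B$ is a bar, then $e_i\cdot(\nabla v_B)e_i=0$ by \eqref{U}. In this case we set $D=I$ and $\cT_B=\{e_i\}$.

Now let $B=G_Z$, where $Z$ has level $m$ and parent $\hat Z$. Write $i=i(m)$ and $j=i(m+1)$. Let $D$ have $i$-th entry $\sqrt{S_Z}$ and all other diagonal entries $\sqrt{S_{\hat Z}}$. If $d$ divides $m$, then a tie also passes through $B$, and its value of $S$ equals $S_{\hat Z}$. Formula \eqref{U} gives
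\[
D(\nabla v_B)D=\frac{w(Z)}{|G_Z|}E_B,
\]
where
\[
E_B=\begin{cases}e_i\otimes e_i-e_j\otimes e_j&\text{if $d$ does not divide }m,\\ e_d\otimes e_d-e_1\otimes e_1\pm e_2\otimes e_2&\text{if $Z$ is the $\pm$ half of a tie}.\end{cases}
\]
We set $\cT_B=\{t\in\cT:t\cdot E_Bt=0\}$.

In all cases $v_B$ satisfies the hypothesis of Lemma~\ref{L:fib}(ii). Moreover,
\begin{equation}\label{nodist}
|D^{-1}|^2|D(\nabla^sv_B)D|\le C|\nabla v_B|.
\end{equation}
For a gear this holds because both sides are comparable to $|w(Z)|/(|G_Z|\min\{S_Z,S_{\hat Z}\})$.

\smallskip
\textit{Step 2. Definition of the fields.}
Let $K\ge1$. Put $\kappa_B=K$ for base blocks. On any other block $b$ is constant, and we put $\kappa_B=b^{\bq'/\alpha}$. We apply Lemma~\ref{L:fib} to each block with $M=M_B$ and $\gamma=1/\kappa_B$, making the same choices for periodic copies. Define
\[
\kappa=\kappa_B\ \text{ on }\Sigma_B,\qquad\kappa=b^{\bq'/\alpha}\ \text{ on the frames},\qquad\kappa=0\ \text{ elsewhere}.
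\]
Then $\kappa\in L^\alpha(\Omega)$. Let $S_*$ be the larger of the values of $S_Z$ at levels $0$ and $1$. With $C$ large enough, set $g=C\bar g$ and
\[
\varrho=C\Big(b^{\bq'}+\one_{\{b>0\}}+\sum_B\kappa_Br_B^q\one_B+S_*^{q'}K^{-q'/q}\Big).
\]
The sum over $B$ has expectation at most $\ex{\one_N}\le\ex{\bar g^\bp}$. By Lemma~\ref{L:cost} we obtain $\ex{g^\bp}+\ex\varrho\le\vartheta$ if we take first $k_0$ and then $K$ large.

In case (R), a fixed ball meets a coating or frame of cycle $k$ with probability $O(L_k^{1-d})$. The Borel--Cantelli lemma gives (iii).

\smallskip
\textit{Step 3. Soft modes.}
We first flatten $\varphi$ across the rods of level $0$. Let $\zeta$ be a cut-off that equals $1$ for $|y|_\infty\le h_0$, vanishes for $|y|_\infty\ge2h_0$, and satisfies $|\nabla\zeta|\le C/h_0$. Near each axis of level $0$ put
\[
\varphi^\flat=\varphi-\zeta(y)\big(\varphi(x_d,y)-\varphi(x_d,0)\big),
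\]
and put $\varphi^\flat=\varphi$ elsewhere. Then $|\nabla\varphi^\flat-\nabla\varphi|\le C\one_N$.

Let $\chi_B$ be the corrector of Lemma~\ref{L:fib}(ii) for $v_B$, and define
\[
u=\varphi^\flat e_d+v^w+\sum_B\chi_B.
\]
In case (R) the sums are locally finite. In case (P) they converge in $W^{1,\bp}_{\rm loc}$ by Lemma~\ref{L:cost} and Poincar\'e's inequality. By \eqref{nodist} we have $|\nabla u-e_d\otimes\nabla\varphi|\le g$. The statements on support and periodicity are clear from the construction.

It remains to estimate $\nabla^su$ on $\{\kappa>0\}$.
\begin{itemize}
\item On the frames $\nabla u=e_d\otimes\nabla\varphi^\flat$, so $|\nabla^su|\le C$.
\item If $B$ is not a base block, then $u=\varphi^\flat e_d+(v_B+\chi_B)$ on $B$. So $|\nabla^su|\le C+r_B$ on $\Sigma_B$.
\item If $B$ is a base block, then $u=(\varphi(x_d,0)-wx_d)e_d+(v_B+\chi_B)$ on $B$. So $|\nabla^su|\le\|\partial_d\varphi-w\|_\infty+r_B$ on $\Sigma_B$.
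\end{itemize}
In the first two cases $\kappa\le\one_{\{b>0\}}+b^{\bq'}$. This proves (i) with $K'=2^qK$.

\smallskip
\textit{Step 4. Rigidity for a tie.}
Let $Z$ be a tie of cycle $k$ and $\psi=\one_{Z^-}-\one_{Z^+}$. Define
\[
\sigma^Z=\sigma_Z+\psi\sum_{Z'}\sigma_{Z'},
\]
where the sum runs over all cells $Z'\subset Z$ of levels $0,\dots,kd$. Apart from those of level $0$, all terms are bounded, divergence-free and compactly supported in $Z$. Hence
\begin{equation}\label{work}
\int_Z\psi\,\sigma^0:\nabla u=\int_Z\sigma^Z:\nabla u.
\end{equation}

On each block $\sigma^Z$ is constant. We check that it has the form required in Lemma~\ref{L:fib}(i). This is clear on bars. On a gear of level below $kd$, in the notation of Step 1,
\[
D^{-1}\sigma^ZD^{-1}=\psi\,(e_i\otimes e_i+e_j\otimes e_j).
\]
On the two top gears this matrix equals
\begin{align*}
&e_d\otimes e_d+e_2\otimes e_2&&\text{on }G_{Z^-},\\
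&(e_1\otimes e_1+e_2\otimes e_2)-(e_d\otimes e_d+e_1\otimes e_1)&&\text{on }G_{Z^+}.
\end{align*}
For each pair $e_l\otimes e_l+e_{l'}\otimes e_{l'}$ that appears here, the $l$-th and $l'$-th diagonal entries of $E_B$ are opposite. Therefore $e_l\pm e_{l'}$ belong to $\cT_B$, up to sign, and
\[
e_l\otimes e_l+e_{l'}\otimes e_{l'}=\tfrac12\sum_\pm(e_l\pm e_{l'})\otimes(e_l\pm e_{l'}).
\]

We may thus replace $\sigma^Z$ on each block by the field $\tilde S$ without changing \eqref{work}. This gives
\begin{equation}\label{rig}
\Big|\int_Z\psi\,\sigma^0:\nabla u\Big|\le\int_Zb_*|\nabla^su|.
\end{equation}
Here $b_*=CS_*$ on $\Sigma_B$ for base blocks, $b_*=Cb$ on the rest of $\{\kappa>0\}$, and $b_*=0$ elsewhere.

The relation $\frac1{\bq'}=\frac1{q'}+\frac1{\alpha q}$ gives $(1-\frac{\bq'}{\alpha q})q'=\bq'$. Hence $(b_*\kappa^{-1/q})^{q'}\le\varrho$ on $\{\kappa>0\}$, and (ii) follows from \eqref{rig} by H\"older's inequality.

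\smallskip
\textit{Step 5. Rigidity in case (P).}
We prove \eqref{rig} for the boxes allowed in (ii), and may assume that its right-hand side is finite. Consider a row $Z_1,\dots,Z_{2\ell}$ of cubes of side $16$ in $Z$, in direction $e_2$. Let $\psi_j$ be the value of $\psi$ on $Z_j$, and $c_j=\psi_1+\dots+\psi_j$. Then $c_0=c_{2\ell}=0$ and $|c_j|\le\ell$.

For every $k\geq1$, the pair $(Z_j,Z_{j+1})$ is a tie $W_j$ of cycle $k$ or $k+1$. We sum the fields $c_j\sigma^{W_j}$ over $j$ and over all rows. In this sum the cells of level at most $kd$ have the coefficient $c_j-c_{j-1}=\psi_j$. So \eqref{work} holds with the sum in place of $\sigma^Z$. All other coefficients are at most $2\ell$ in absolute value, and they belong to cycles $k$ and $k+1$.

The argument of Step 4 now gives \eqref{rig} with the additional term
\[
C\ell\int_{Z\cap\{b_k+b_{k+1}>0\}}b_*|\nabla^su|,
\]
where $b_k$ is as in the proof of Lemma~\ref{L:cost}. The measure of the domain of integration tends to zero as $k\to\infty$, so this term vanishes in the limit.
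\end{proof}

\section{Failure of homogenization}\label{S:4}

We now compare the media of Section~\ref{S:3} with the homogeneous material of energy density $|F^s|^p$. At suitable scales the soft modes make them almost as compliant as that material. At other scales the ties make them stiffer by a definite amount.

\begin{proof}[Proof of Theorem~\ref{T:fail}]
Let $\pi F$ denote either $F^s$ or $F$, so that both versions of \eqref{form} are covered.

\smallskip
\textit{Step 1. The load.}
Choose $\varphi\in C_c^\infty(Q)$ with $|\nabla\varphi|\le1$ such that
\[
\int_\R\varphi\,dx_1=0\ \text{ on every line},\qquad\varphi=c\,x_2x_d\ \text{ on }\tfrac12Q,
\]
for some $c>0$. Let $u^*=\varphi e_d$. Let $\Phi=|\cdot|^p$ on the range of $\pi$, and let $\Phi^*$ be its conjugate. Put
\[
f=\nabla\Phi(\pi\nabla u^*),\qquad J=\int_Q\big(|\pi\nabla u^*|^p-f:\nabla u^*\big)=-\int_Q\Phi^*(f).
\]
Let $\mathcal P$ be the set of functions $\psi=\one_{Z^-}-\one_{Z^+}$, where $Z^-$ and $Z^+=Z^-+ae_2$ are cubes in $\frac12Q$ of side $a\in[\frac1{16},\frac18]$. For these, $\int\psi\,\partial_d\varphi=-ca^{d+1}$. Since $\Phi^*$ is $C^1$ and $\nabla\Phi^*(f)=\pi\nabla u^*$, we have
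\[
-\int_Q\Phi^*(f+t\psi\,e_d\otimes e_d)=J+tca^{d+1}+o(t)\qquad\text{as }t\to0,
\]
uniformly in $\psi\in\mathcal P$. So we can fix $t\in(0,1)$ and $c_0>0$ such that
\begin{equation}\label{gain}
-\int_Q\Phi^*(f+t\psi\,e_d\otimes e_d)\ge J+3c_0\qquad\text{for all }\psi\in\mathcal P.
\end{equation}

\textit{Step 2. The integrands.}
We apply Proposition~\ref{P:key} with a small $\vartheta$. Set $\lambda=g^{\bp-p}$ where $g>1$, and $\lambda=1$ elsewhere. If $\beta=\infty$, then $\lambda\equiv1$. Otherwise $(p-\bp)\beta=\bp$, and so $\lambda^{-\beta}\le1+g^\bp$. In both cases
\begin{equation}\label{lam}
\lambda g^p\le g^\bp,\qquad\lambda^{-1/(p-1)}\le1+g^\bp.
\end{equation}
The integrand $V=\lambda|\pi F|^p+\kappa|F^s|^q$ satisfies (A1)--(A3) with $\Lambda=1+\kappa$.

Below, $o_\vartheta(1)$ denotes quantities that depend only on $\vartheta$ and the data of Step 1, and that vanish as $\vartheta\to0$. We take $\vartheta$ so small that they are less than $c_0$.

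\smallskip
\textit{Step 3. Lower bounds.}
In case (R) let $\eps$ run through $\eps_k'=1/(8L_k)$. In case (P) let $\eps\to0$ arbitrarily. For small such $\eps$ there is $\psi^\eps\in\mathcal P$ whose cubes, dilated by $1/\eps$, are as in Proposition~\ref{P:key}(ii).

Let $u_\eps$ be almost minimizers for $m_\eps$. By \eqref{coerc}, or its analogue for the full gradient, we may assume that they are bounded in $W^{1,\bp}(Q)^d$. We claim that
\begin{equation}\label{dc}
\int_Q\psi^\eps(\sigma^0_\eps-e_d\otimes e_d):\nabla u_\eps\to0.
\end{equation}
Along subsequences, $\psi^\eps$ converges in $L^{\bp'}$ and $u_\eps$ converges in $L^\bp$. Since $\sigma^0$ is bounded, it suffices to prove \eqref{dc} with a fixed function in $C_c^\infty(Q)$ in place of $\psi^\eps$. For such a function it follows by integration by parts, because $\sigma^0_\eps-e_d\otimes e_d$ is divergence-free and converges weakly to zero.

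Write $\hat f=f+t\psi^\eps e_d\otimes e_d$ and $H_\eps=\int_Q\kappa_\eps|\nabla^su_\eps|^q$. Fenchel's inequality reads
\[
\lambda|\pi F|^p\ge\hat f:F-\lambda^{-1/(p-1)}\Phi^*(\hat f).
\]
Together with \eqref{dc} and Proposition~\ref{P:key}(ii), it gives
\[
\cE_\eps(u_\eps)-\int_Qf:\nabla u_\eps\ge-\int_Q\lambda_\eps^{-\frac1{p-1}}\Phi^*(\hat f)-\Big(\int_Q\varrho_\eps\Big)^{1/q'}H_\eps^{1/q}+H_\eps-o(1).
\]
By \eqref{gain}, \eqref{lam} and Young's inequality, the right-hand side is at least
\[
J+3c_0-C\int_Q(g_\eps^\bp+\varrho_\eps)-o(1).
\]
Birkhoff's theorem yields $\liminf m_\eps\ge J+3c_0-o_\vartheta(1)$. This proves the lower bounds in \eqref{gapR} and \eqref{gapP}.

\smallskip
\textit{Step 4. Upper bound in case (R).}
Let $R=n^2L_k$ and $\eps_k=1/R$. The walls of the cells of level $kd+1$ that are perpendicular to $e_1$ have spacing $L_{k+1}=2n^4L_k$. So they meet $RQ$ with probability $n^{-2}$. Almost surely this happens for only finitely many $k$, and we consider larger $k$.

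Put $\varphi_R=R\varphi(\cdot/R)$. On each tie of cycle $k$, let $w$ be the average of $\partial_d\varphi_R$ over that tie. Then
\[
\|\partial_d\varphi_R-w\|_\infty\le CL_k/R=Cn^{-2}.
\]
Since $\int\partial_d\varphi\,dx_1=0$ and no wall meets $RQ$, we have $w(Z)=0$ for every cell of level $kd+1$, and hence for every cell of higher level. Ties of cycle at most $k$ are balanced because $w$ is constant on them. Thus $w$ is admissible.

Next we locate the support of $v^w$. We have $v_Z=0$ for cells of level above $kd+1$ and for ties of cycle above $k$. At level $kd+1$, formula \eqref{U} with $w(Z)=0$ shows that $U_Z$ vanishes before the first and after the last child on which $w\ne0$. All remaining cells and ties have diameter at most $CL_k$. Therefore $v^w$ is supported within distance $CL_k$ of the convex hull of $\operatorname{supp}\varphi_R$.

For large $k$, the field $u$ of Proposition~\ref{P:key}(i) thus has compact support in $RQ$. With $\eps=\eps_k$, the rescaled field $u_k=\eps u(\cdot/\eps)\in W_0^{1,\bp}(Q)^d$ satisfies $|\nabla u_k-\nabla u^*|\le g_\eps$. By \eqref{lam},
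\[
\cE_\eps(u_k)\le\int_Q\Big(\big(|\pi\nabla u^*|+g_\eps^{\bp/p}\big)^p+\varrho_\eps\Big)+CK'n^{-2q}.
\]
Birkhoff's theorem gives $\limsup_km^0_{\eps_k}\le J+o_\vartheta(1)$. This proves \eqref{gapR}.

Since $m_\eps\le m_\eps^0$, neither $m_\eps$ nor $m^0_\eps$ converges. By equi-coercivity, $\Gamma$-convergence of $\cE_\eps$ or $\cE^0_\eps$ would imply convergence of the corresponding infima. This proves (R).

\smallskip
\textit{Step 5. Upper bound in case (P).}
Let $|\xi|\le1$. We apply Proposition~\ref{P:key}(i) to the linear function $\xi\cdot x$ and to $w\equiv\xi_d$. This provides a periodic competitor in \eqref{cell}, and
\[
V_{\hom}(e_d\otimes\xi)\le\big\langle\big(|\pi(e_d\otimes\xi)|+g^{\bp/p}\big)^p+\varrho\big\rangle\le|\pi(e_d\otimes\xi)|^p+o_\vartheta(1).
\]
Since $\nabla u^*=e_d\otimes\nabla\varphi$, we obtain
\begin{equation}\label{up}
m^0_{\hom}\le\cE_{\hom}(u^*)-\int_Qf:\nabla u^*\le J+c_0.
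\end{equation}
This proves \eqref{gapP}.

Suppose that a subsequence of $\cE_\eps$ $\Gamma$-converges to $\int_QW(\nabla u)$. Testing with $Fx+\phi_\eps$, where $\phi_\eps$ is the rescaled corrector for $F$, shows that $W\le V_{\hom}$. By \eqref{up}, a recovery sequence for $u^*$ then contradicts the lower bound in \eqref{gapP}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:range}]
The implication (ii)$\Rightarrow$(iii) is trivial. If $V$ homogenizes, then $m_\eps^0\to m^0_{\hom}$. So (iii)$\Rightarrow$(i) follows from Theorem~\ref{T:fail}(P).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:el}]
For $p=q=2$ we have $\frac1\bp-\frac1\bq=\frac12(\frac1\alpha+\frac1\beta)$. The case $(\bp,\bq)=(d-1,\infty)$ means $d=3$, $\alpha=1$, $\beta=\infty$. Hence \eqref{S} is equivalent to \eqref{mom}.

If \eqref{mom} fails, take the medium of Theorem~\ref{T:fail}(R) and put $\mu=\lambda+\kappa$. Here $f=2\nabla^su^*$ is smooth. With $f_0=-\frac12\nabla\cdot f$, the solution $u_\eps$ is the minimizer for $m^0_\eps$, and
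\[
m_\eps^0=-\int_Qf_0\cdot u_\eps.
\]
The almost sure statement now follows from \eqref{gapR}.

Finally, $-C\int_Q\lambda_\eps^{-1}\le m^0_\eps\le0$, so the family $(m_\eps^0)$ is uniformly integrable. By Fatou's lemma,
\[
\limsup_k\ex{m^0_{\eps_k}}\le J+c_0<J+2c_0\le\liminf_k\ex{m^0_{\eps_k'}}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma~\ref{L:fib}}\label{App}

\begin{proof}
Consider the substitution $\hat v(x)=Dv(Dx)$, $\hat S=D^{-1}SD^{-1}$. It gives $\nabla\hat v=D(\nabla v)D$ and preserves $S:\nabla v$. It therefore suffices to treat $D=I$, provided that the additive constant $1$ in (ii) is replaced by an arbitrarily small one.

\smallskip
\textit{Step 1. Tubes.}
For each $t\in\cT$ choose a closed line of direction $t$ in $\R^d/\Z^d$. Since $d\ge3$, these lines are pairwise disjoint for a generic choice. Fix $a>0$ such that the cylinders of radius $2a$ around all their lifts are disjoint. Let $N_t$ be the union of the cylinders of radius $a$ and direction $t$. We choose the following smooth periodic functions, all constant in direction $t$:
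\begin{itemize}
\item $\rho_t$ is supported in $N_t$ and has mean one.
\item $\psi_t$ solves $\Delta\psi_t=\rho_t-1$.
\item The vector field $\Theta_t$ vanishes outside the cylinders of radius $2a$ and direction $t$. In $N_t$ it equals $x-x^*$, where $x^*$ is the projection of $x$ onto the axis.
\end{itemize}
With $\hat t=t/|t|$, we have $\nabla\Theta_t=I-\hat t\otimes\hat t$ in $N_t$.

For small $\nu>0$ let $B_\nu=\{x\in B:\operatorname{dist}(x,\partial B)\le\nu\}$. Take $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B\setminus B_\nu$ and $|\nabla^j\eta|\le C\nu^{-j}$ for $j\le2$. We define
\[
\Sigma_B=B_\nu\cup\bigcup_{t\in\cT_B}(B\cap\nu N_t).
\]

\textit{Step 2. Stresses.}
For every smooth function $\psi$, the field
\[
\mathcal A_t\psi=\Delta\psi\,t\otimes t+\partial_t^2\psi\,I-t\otimes\nabla\partial_t\psi-\nabla\partial_t\psi\otimes t,\qquad\partial_t=t\cdot\nabla,
\]
is symmetric and divergence-free. Put
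\[
\tilde S=S+\sum_{t\in\cT_B}s_t\,\mathcal A_t\big(\nu^2\eta\,\psi_t(\cdot/\nu)\big).
\]
Then $|\tilde S|\le C\max_t|s_t|$, and $\tilde S-S$ is divergence-free with compact support in $B$. Outside $B_\nu$ we have $\tilde S=\sum_ts_t\rho_t(\cdot/\nu)\,t\otimes t$, which vanishes off $\Sigma_B$. This proves (i).

\smallskip
\textit{Step 3. Displacements.}
Let $E=\nabla^sv$ and $H_t=(I+\hat t\otimes\hat t)E$. Since $t\cdot Et=0$, the symmetric part of $H_t(I-\hat t\otimes\hat t)$ equals $E$. Define
\[
\chi=-\nu\eta\sum_{t\in\cT_B}H_t\,\Theta_t(\cdot/\nu).
\]
Then $|\nabla\chi|\le C|E|+C\nu M$ in $B$, and $|E+\nabla^s\chi|\le C\nu M$ on $\Sigma_B\setminus B_\nu$. So (ii) holds with $r_B=CM(\nu+\one_{B_\nu})$, and $\int_Br_B^q\to0$ as $\nu\to0$.
\end{proof}

\end{document}
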